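\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\cc}{{\mathbb C}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Oc}{{\mathcal O}_C}
\newcommand{\Kc}{K_C}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\OG}{\mathrm{OG}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\IQ}{\mathrm{IQ}}
\newcommand{\IQo}{\IQ^{\circ}}
\newcommand{\IQe}{\IQ_e (V)}
\newcommand{\IQeo}{\IQ^\circ_e (V)}
\newcommand{\bIQeo}{\overline{\IQ^\circ_e (V)}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
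\newtheorem{definition}[theorem]{Definition}

\title[Irreducibility by induction on the rank]{Irreducibility of spaces of isotropic subbundles by induction on the rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{14H60; 14M17}
\keywords{Orthogonal vector bundle, curve, isotropic Quot scheme}

\begin{document}

\begin{abstract}
Let $V$ be an orthogonal bundle over a curve, and $\IQeo$ the space of its isotropic subbundles of maximal rank and degree $e$. Cheong, Choe and Hitching determined the irreducible and connected components of the closure of $\IQeo$ in the Quot scheme for $e \ll 0$. We give a short proof of their theorem. In even rank at least six, we fix an isotropic line subbundle $N \subset V$ and show that a dense open subset of $\IQeo$ is fibered in affine spaces over a dense open subset of the corresponding space for $N^\perp/N$. This reduces the theorem to the case of sections of a ruled surface.
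\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth complex projective curve $C$ of genus $g$. Popa and Roth \cite{PR} proved that the subsheaves of given rank and sufficiently low degree in a vector bundle over $C$ form an irreducible Quot scheme of the expected dimension. Cheong, Choe and Hitching obtained counterparts of this result for symplectic bundles in \cite{CCH1} and for orthogonal bundles in \cite{CCH2}. The purpose of this note is to give a simpler proof in the orthogonal case.

Let $L$ be a line bundle of degree $\ell$. An \textsl{$L$-valued orthogonal bundle} is a vector bundle $V$ together with a symmetric form $\sigma \colon V \otimes V \to L$ which is nondegenerate on each fiber. A subsheaf is \textsl{isotropic} if $\sigma$ vanishes on it.

\begin{definition} Suppose $V$ has rank $2n$ or $2n+1$. In the Quot scheme of subsheaves of $V$ of rank $n$ and degree $e$, the isotropic ones form a closed subscheme $\IQe$, the \textsl{isotropic Quot scheme}. We write $\IQeo$ for its open subscheme of subbundles, and $\bIQeo$ for the closure of $\IQeo$ in $\IQe$. \end{definition}

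The statements involve the number
\[ I(n, \ell, e) \ := \ -(n-1)e - \frac{n(n-1)}{2}(g-1-\ell) \]
and, for even $\ell$, the Stiefel--Whitney class $w(V) \in \Z_2$, whose definition is recalled in {\S}\:\ref{StWh}. We shall prove the following two results, which are \cite[Theorems 1.4 and 1.5]{CCH2}.

\begin{theorem} \label{Even} Suppose $V$ is $L$-valued orthogonal of rank $2n \ge 4$, with $\det V \cong L^n$. There exists an integer $e(V)$ with the following properties.
\begin{enumerate}
\item[(a)] Let $\ell$ be even. If $e \not\equiv w(V) \bmod 2$, then $\IQeo$ is empty. If $e \equiv w(V) \bmod 2$ and $e \le e(V)$, then $\bIQeo$ is the disjoint union of two nonempty irreducible components, each generically smooth of dimension $I(n, \ell, e)$.
\item[(b)] Let $\ell$ be odd. If $e \le e(V)$, then $\bIQeo$ is nonempty, irreducible and generically smooth of dimension $I(n, \ell, e)$.
\end{enumerate} \end{theorem}

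\begin{theorem} \label{Odd} Suppose $V$ is $L$-valued orthogonal of rank $2n+1 \ge 3$. There exists an integer $e(V)$ such that if $e \le e(V)$ and $e \equiv w(V) \bmod 2$, then $\bIQeo$ is nonempty, irreducible and generically smooth of dimension $I(n+1, \ell, e + \frac{\ell}{2})$. \end{theorem}

\noindent The last dimension is printed with $e - \frac{\ell}{2}$ in \cite{CCH2}; the sign is corrected in \cite[{\S}\:2.2]{CCH3}.

The proof in \cite{CCH2} presents $V$ as an orthogonal extension in many ways, and covers $\bIQeo$ by corresponding open cells. To show that a cell is irreducible, it analyzes the nonsaturated subsheaves in the cell and deforms them by means of families of antisymmetric principal parts. There is also an earlier theorem of Holla \cite[{\S}\:5]{Ho} on irreducibility and generic smoothness of spaces of parabolic reductions, valid for any connected reductive group. It rests on Harder's methods over finite fields and on dimension estimates for spaces of stable maps. We use neither approach. Our tools are Riemann--Roch, Serre duality, Tsen's theorem and the standard bounds on the dimension of a Hilbert scheme. In particular, the description of the boundary of $\IQeo$ in \cite[Theorem 1.7]{CCH2} is not needed, and we do not reprove it.

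The argument is an induction on $n$. If $V$ has rank four, its rank two isotropic subbundles are the sections of two ruled surfaces. If $V$ has rank $2n \ge 6$, fix an isotropic line subbundle $N \subset V$. Suppose $E \in \IQeo$ contains no fiber of $N$. Then $E \cap N^\perp$ projects onto an isotropic subbundle $E'$ of $N^\perp / N$, and the $E$ lying over a given $E'$ correspond to the splittings of an extension of $E'$ by $N$. These form an affine space of known dimension when $H^1 (E'^* \otimes N) = 0$. So we need only show that both conditions hold at a general point of \emph{every} component of $\IQeo$. Both follow, as does generic smoothness, from a single dimension count (Proposition \ref{vanishing}).

The idea of discarding a locus of codimension two in a homogeneous space, and fibering the rest in affine spaces over a smaller one, is due to Perrin \cite{Pe}. He applied it to rational curves, and stated that it also gives irreducibility for maps of large degree from curves of any genus to certain homogeneous spaces; this includes the case of trivial $V$ of even rank. Pasquier and Perrin \cite{PP} carried it out for elliptic curves, discarding the loci where $H^1$ jumps by comparison with the expected dimension. In these works, curves are moved off the locus of codimension two by group translation, which is not available for arbitrary $V$. Proposition \ref{vanishing} is what allows the method to work for every $V$ and every genus.

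The note is organized as follows. In {\S}\:\ref{prelim} we collect the known facts we need on orthogonal Grassmann bundles. The dimension count is in {\S}\:\ref{general}. In {\S}\:\ref{EvenRank} we carry out the induction and prove Theorem \ref{Even}, and in {\S}\:\ref{OddRank} we deduce Theorem \ref{Odd}.

\subsection*{Notation} The genus $g \ge 0$ is arbitrary. The fiber of a bundle $W$ at $x \in C$ is $W|_x$, and $H^i (W)$ means $H^i (C, W)$. Irreducible schemes are nonempty by convention. As $C$ is a curve, a generically surjective map of vector bundles is surjective on $H^1$; we use this repeatedly.

\section{Orthogonal Grassmann bundles and their sections} \label{prelim}

The results of this section are known; see \cite[{\S}\:2]{CCH2}, \cite[Theorem 1.2]{CH1} and \cite[{\S\S}\:2--3]{CH2}. We include proofs to keep the note self-contained. Those of Lemmas \ref{TwoCpts} and \ref{completion} are close to \cite[Proposition 3.2 and Lemma 3.3]{CH2}.

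\subsection{The two components}

Recall from \cite[p.\ 735]{GH} that the $n$-dimensional isotropic subspaces for a nondegenerate symmetric form on $\cc^{2n}$ form a smooth projective variety $\OG(n, 2n)$ with two connected components, each of dimension $\frac{1}{2}n(n-1)$, and that
\begin{equation} \label{families} \Lambda_1 , \Lambda_2 \hbox{ lie in the same component} \ \iff \ \dim ( \Lambda_1 \cap \Lambda_2 ) \equiv n \bmod 2 . \end{equation}
For $n = 2$, each component is a $\pp^1$.

For $V$ orthogonal of rank $2n$ or $2n+1$, let $\OG(V) \to C$ be the smooth projective fiber bundle of $n$-dimensional isotropic subspaces of the fibers of $V$. Its sections are the rank $n$ isotropic subbundles of $V$.

\begin{lemma} \label{TwoCpts} Let $V$ be $L$-valued orthogonal of rank $2n \ge 2$ and determinant $L^n$.
\begin{enumerate}
\item[(a)] There is an isotropic line subbundle $N \subset V$. For any such $N$, the bundle $N^\perp / N$ is $L$-valued orthogonal of rank $2n-2$ and determinant $L^{n-1}$.
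\item[(b)] We have $\OG(V) = \OG(V)_1 \sqcup \OG(V)_2$, where each $\OG(V)_\delta$ is a fiber bundle over $C$ with connected fibers.
\end{enumerate} \end{lemma}

\begin{proof} (a) It is enough to find a nonzero isotropic vector over the function field $\cc(C)$. For $n \ge 2$, one exists by Tsen's theorem that $\cc(C)$ is a $C_1$ field. For $n = 1$, take rational frames of $V$ and $L$ compatible with the isomorphism $\det V \cong L$. The discriminant of $\sigma$ is then a regular function on $C$. Being constant, it is a square, so the binary form $\sigma$ has a nontrivial zero. The second statement follows from $V / N^\perp \cong N^* \otimes L$.

(b) By (a) and induction, $V$ has a rank $n$ isotropic subbundle. Hence the \'etale double cover of $C$ parameterizing the components of the fibers of $\OG(V)$ has a section, and is trivial. \end{proof}

\begin{lemma} \label{completion} Let $V$ be $L$-valued orthogonal of rank $2n$, and let $H \subset F$ be isotropic subbundles of ranks $n-1$ and $n$. Then $H$ lies in exactly one rank $n$ isotropic subbundle $E \ne F$. This $E$ varies algebraically with $H$ and $F$, and satisfies
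\[ E|_x \cap F|_x \ = \ H|_x \ \hbox{ for all } x \in C \quad \hbox{and} \quad \deg E + \deg F \ = \ 2 \deg H + \ell . \] \end{lemma}

\begin{proof} The rank $n$ isotropic subbundles containing $H$ correspond to the isotropic line subbundles of the rank two orthogonal bundle $H^\perp / H$. Locally, trivialize $L$ and choose a frame $f, u$ of $H^\perp / H$ with $f$ generating $F/H$ and $\sigma(f, u) = 1$. In each fiber there are exactly two isotropic lines, spanned by $f$ and $u - \frac{1}{2}\sigma(u,u) f$. The second defines $E/H$, and the same formula applies in families. Finally, $\sigma$ induces an isomorphism $(E/H) \otimes (F/H) \cong L$. \end{proof}

\subsection{Parity of degrees} \label{StWh}

Let $V$ be $L$-valued orthogonal of rank $r$. If $r = 2n$, assume that $\det V \cong L^n$ and that $\ell$ is even, and let $M$ be a square root of $L$. If $r = 2n+1$, set $M := \det V \otimes L^{-n}$; this is a square root of $L$ because $(\det V)^2 \cong L^r$. In both cases $V_0 := V \otimes M^{-1}$ is $\Oc$-valued orthogonal of trivial determinant, and so has structure group $\SO_r (\cc)$. Following \cite[{\S}\:2.3]{CCH2}, set
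\[ w(V) \ := \ w_2 (V_0) + \frac{n\ell}{2} \ \in \ H^2 (C, \Z_2) \ \cong \ \Z_2 , \]
where $w_2$ is the obstruction to lifting the structure group to the spin group.

\begin{lemma} \label{parity} In this situation, every rank $n$ isotropic subbundle $E \subset V$ satisfies $\deg E \equiv w(V) \bmod 2$. \end{lemma}

\begin{proof} Topologically, the structure group of $V_0$ reduces to $\SO_r (\rr)$. Thus $V_0 = R \oplus iR$ is the complexification of an oriented Euclidean bundle $R$, and $w_2 (V_0) = w_2 (R)$. The form is negative definite on $iR$, so the projection of the isotropic subbundle $E_0 := E \otimes M^{-1}$ to $R$ is injective on fibers. Its cokernel is orientable of rank at most one, hence trivial. Therefore $w_2 (R) \equiv c_1 (E_0) = \deg E - \frac{n\ell}{2} \bmod 2$. \end{proof}

\section{General isotropic subbundles of low degree} \label{general}

\textbf{In {\S\S}\:\ref{general}--\ref{EvenRank}, the bundle $V$ is $L$-valued orthogonal of rank $2n$ and determinant $L^n$.}

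\subsection{Tangent spaces and dimension}

The scheme $\IQeo$ represents the sections of $\OG(V) \to C$ of a given degree, and so is open in the Hilbert scheme of $\OG(V)$. It is the disjoint union of the open subschemes $\IQeo_\delta$ of sections of $\OG(V)_\delta$, for $\delta \in \{ 1, 2 \}$.

The tangent space to $\OG(V)|_x$ at $E|_x$ consists of the antisymmetric maps from $E|_x$ to $(V/E)|_x \cong (E^* \otimes L)|_x$. Thus the section defined by $E$ has normal bundle
\[ T_E \ := \ \wedge^2 E^* \otimes L , \]
and $\chi (T_E) = I(n, \ell, e)$ by Riemann--Roch. By the deformation theory of a smooth curve in a smooth projective variety \cite[{\S}\:I.2]{Ko}, the tangent space to $\IQeo$ at $E$ is $H^0 (T_E)$, and each irreducible component $X$ of $\IQeo$ through $E$ satisfies
\begin{equation} \label{bounds} I(n, \ell, e) \ \le \ \dim X \ \le \ h^0 (T_E) \ = \ I(n, \ell, e) + h^1 (T_E) . \end{equation}
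In particular, if $H^1 (T_E) = 0$ then $\IQeo$ is smooth of dimension $I(n, \ell, e)$ at $E$. All of this holds for any $n \ge 1$.

\subsection{A vanishing statement}

As $e \to -\infty$, the lower bound in (\ref{bounds}) grows like $(n-1)|e|$. The point of the next proof is that the subbundles containing a given line subbundle depend on at most $(n-2)|e|$ parameters, up to an additive constant.

\begin{proposition} \label{vanishing} Suppose $n \ge 2$, and let $B$ be a line bundle. For $e \ll 0$, the open subset of $\IQeo$ on which $H^1 (E^* \otimes B) = 0$ is dense. \end{proposition}

\begin{proof} Set $A := B \otimes \Kc^{-1}$. By Serre duality, $H^1 (E^* \otimes B) \ne 0$ if and only if $\Hom (A, E) \ne 0$. So the complement of our open subset is the projection of
\[ Z_e \ := \ \{ (E, [s]) \in \IQeo \times \pp \Hom (A, V) : s(A) \subset E \} . \]
We bound the fibers of the second projection. Let $(E, [s]) \in Z_e$, and let $N \subset E$ be the saturation of $s(A)$. Its degree $\nu$ is at most the maximal degree $\nu_0$ of a line subbundle of $V$. Every isotropic subbundle containing $N$ lies in $N^\perp$, so the fiber of $Z_e$ over $[s]$ is parameterized by $\IQo_{e - \nu} (N^\perp / N)$.

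Contracting a $3$-form on $V$ with $s$ gives a $2$-form on $V/N$, which can be restricted to $E/N$. This defines a map
\[ G \ := \ A \otimes \wedge^3 V^* \otimes L \ \longrightarrow \ \wedge^2 (E/N)^* \otimes L \ = \ T_{E/N} . \]
It is surjective at each point where $s \ne 0$. Indeed, at such a point any $2$-form on $E/N$ extends to a $2$-form $\eta$ on $V/N$, and $\eta$ is the contraction of $\lambda \wedge \eta$ for any covector $\lambda$ with $\lambda(s) = 1$. Hence $h^1 (T_{E/N}) \le h^1 (G)$, where $G$ does not depend on $e$, $E$ or $s$. The upper bound in (\ref{bounds}), applied to $N^\perp / N$, now gives
\[ \dim Z_e \ \le \ \dim \Hom (A, V) + I(n-1, \ell, e - \nu_0) + h^1 (G) \ = \ -(n-2)e + c , \]
with $c$ independent of $e$. For $e \ll 0$ this is less than $I(n, \ell, e)$. By the lower bound in (\ref{bounds}), the image of $Z_e$ then contains no component of $\IQeo$. \end{proof}

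\begin{definition} Let $N \subset V$ be an isotropic line subbundle. We say that $E \in \IQeo$ \textsl{avoids} $N$ if $N|_x \not\subset E|_x$ for all $x \in C$. Such $E$ form an open subscheme $\IQ_e^N (V)$ of $\IQeo$. \end{definition}

Part (b) below is the usual argument that free curves can be moved off a locus of codimension two; compare \cite[Proposition II.3.7]{Ko}.

\begin{corollary} \label{free} Suppose $n \ge 2$, and fix an isotropic line subbundle $N \subset V$. The following hold for $e \ll 0$.
\begin{enumerate}
\item[(a)] Every irreducible component of $\IQeo$ is generically smooth of dimension $I(n, \ell, e)$.
\item[(b)] If $n \ge 3$, then $\IQ_e^N (V)$ is dense in $\IQeo$.
\end{enumerate} \end{corollary}

\begin{proof} Choose a line bundle $B$ so negative that $V(-x) \otimes B^{-1}$ is globally generated for all $x \in C$. Since $V$ surjects onto $E^* \otimes L$, the bundle $T_E (-x)$ is a quotient of $E^* \otimes V(-x)$, and hence of a direct sum of copies of $E^* \otimes B$. By Proposition \ref{vanishing}, for $e \ll 0$ there is a dense open subset $U \subseteq \IQeo$ such that
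\[ H^1 ( T_E (-x) ) \ = \ 0 \quad \hbox{for all } E \in U \hbox{ and } x \in C . \]
In particular $H^1 (T_E) = 0$ on $U$, which proves (a).

The vanishing also shows that $H^0 (T_E) \to T_E|_x$ is surjective. This is the differential of the evaluation map $\ev_x \colon U \to \OG(V)|_x$, which is therefore smooth. The subspaces containing $N|_x$ form a copy of $\OG(n-1, 2n-2)$, of codimension $n-1$ in $\OG(V)|_x$. Hence
\[ \dim \{ (E, x) \in U \times C : N|_x \subset E|_x \} \ \le \ I(n, \ell, e) - (n-1) + 1 . \]
For $n \ge 3$ this is less than $I(n, \ell, e)$, and (b) follows. \end{proof}

\section{Irreducibility in the even rank case} \label{EvenRank}

\subsection{Reduction along an isotropic line subbundle} \label{reduction}

Suppose $n \ge 3$. Fix an isotropic line subbundle $N \subset V$, and set
\[ V' \ := \ N^\perp / N \quad \hbox{and} \quad e' \ := \ e + \deg N - \ell . \]
Let $E \in \IQ_e^N (V)$. Since $E = E^\perp$ avoids $N$, the map $E \to V / N^\perp \cong N^* \otimes L$ is surjective. Its kernel $H := E \cap N^\perp$ is thus a subbundle of rank $n-1$ and degree $e'$. As $H$ meets $N$ in zero in every fiber, it projects isomorphically onto an isotropic subbundle $E' \subset V'$. This construction works in families, so $E \mapsto E'$ defines a morphism
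\[ \rho \colon \IQ_e^N (V) \ \longrightarrow \ \IQo_{e'} (V') . \]

\begin{lemma} \label{fibers} \quad
\begin{enumerate}
\item[(a)] The components of $\OG(V')$ can be labeled so that $\rho$ preserves the label $\delta$ for all $e$.
\item[(b)] If $E' \in \IQo_{e'} (V')$ satisfies $H^1 (E'^* \otimes N) = 0$, then $\rho^{-1} (E')$ is irreducible of dimension $I(n, \ell, e) - I(n-1, \ell, e')$.
\end{enumerate} \end{lemma}

\begin{proof} (a) Taking inverse images in $N^\perp$ gives a map $\OG(V') \to \OG(V)$. It raises the dimensions of subspaces and of their intersections by one, so by (\ref{families}) it induces a bijection on components. The inverse image $H \oplus N$ of $\rho(E)$ meets $E$ in rank $n-1$, and so lies in the component opposite to that of $E$. We therefore let $\OG(V')_\delta$ be the component which is not mapped into $\OG(V)_\delta$.

(b) The inverse image $F \subset N^\perp$ of $E'$ is a rank $n$ isotropic subbundle of $V$, and there is an exact sequence
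\begin{equation} \label{ext} 0 \ \to \ N \ \to \ F \ \to \ E' \ \to \ 0 . \end{equation}
If $\rho(E) = E'$, then $H = E \cap N^\perp$ is a complement to $N$ in $F$, and $E$ is the subbundle associated to $H \subset F$ by Lemma \ref{completion}. Conversely, let $H$ be any complement to $N$ in $F$, and let $E$ be given by that lemma. Then $E$ avoids $N$, because $E|_x \cap F|_x = H|_x$ for all $x$. The subbundle $E \cap N^\perp$ has rank $n-1$ and contains $H$, so equals $H$. Thus $\deg E = e$ and $\rho(E) = E'$.

We obtain a bijective morphism from the space of splittings of (\ref{ext}) to $\rho^{-1} (E')$. As $H^1 (E'^* \otimes N) = 0$, splittings exist, and they form an affine space of dimension
\[ \chi (E'^* \otimes N) \ = \ -e' + (n-1)(\deg N + 1 - g) \ = \ I(n, \ell, e) - I(n-1, \ell, e') . \qedhere \]
\end{proof}

\subsection{The induction}

\begin{proposition} \label{induction} Suppose $n \ge 2$. There exist $\eps_1 , \eps_2 \in \Z_2$ with $\eps_1 + \eps_2 \equiv \ell \bmod 2$ such that for $e \ll 0$, the scheme $\IQeo_\delta$ is irreducible if $e \equiv \eps_\delta \bmod 2$, and empty otherwise. \end{proposition}

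\begin{proof} Suppose firstly that $n = 2$. Then $\OG(V)_\delta$ is a $\pp^1$-bundle over $C$, so it is the bundle of lines in a rank two vector bundle $W$; see \cite[{\S}\:V.2]{Ha}. Its sections $E$ correspond to line subbundles $P \subset W$. Computing the degree of the normal bundle $T_E \cong P^* \otimes (W/P)$ in two ways, we find
\[ \ell - e \ = \ \deg W - 2 \deg P . \]
Hence every section has $e \equiv \eps_\delta := \ell - \deg W \bmod 2$. Applying Lemma \ref{completion} to any section $F$ and any line subbundle $H \subset F$, we obtain sections of opposite components whose degrees add up to $\ell$ modulo $2$. So $\eps_1 + \eps_2 \equiv \ell$.

Now let $e \equiv \eps_\delta$ and $d := \frac{1}{2}(e + \deg W - \ell)$. For $e \ll 0$, the bundle $P^* \otimes W$ is globally generated with vanishing $H^1$ for all $P \in \Pic^d (C)$. After choosing a Poincar\'e bundle, the spaces $\Hom (P, W)$ form a vector bundle over $\Pic^d (C)$. The nowhere vanishing maps form an open subset of its total space, which is nonempty since $W$ has rank greater than $\dim C$. This irreducible variety surjects onto $\IQeo_\delta$, which settles the case $n = 2$.

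Suppose now that $n \ge 3$, and take $N$, $V'$, $e'$ and $\rho$ as in {\S}\:\ref{reduction}. By induction, the proposition holds for $V'$ with certain classes $\eps'_\delta$. Set $\eps_\delta := \eps'_\delta + \ell - \deg N$. Then $\eps_1 + \eps_2 \equiv \ell$, and $e \equiv \eps_\delta$ if and only if $e' \equiv \eps'_\delta$. For $e \ll 0$, consider the open sets
\[ U' \ := \ \{ E' \in \IQo_{e'} (V')_\delta : H^1 (E'^* \otimes N) = 0 \} \quad \hbox{and} \quad U \ := \ \rho^{-1} (U') . \]
By Proposition \ref{vanishing} applied to $V'$, the set $U'$ is dense in $\IQo_{e'} (V')_\delta$. Also $U$ is dense in $\IQeo_\delta$. For, by Corollary \ref{free} (b) and Proposition \ref{vanishing}, a general point $E$ of any component avoids $N$ and satisfies $H^1 (E^* \otimes N) = 0$; and then $H^1 (\rho(E)^* \otimes N) = 0$, since $\rho(E)$ is isomorphic to a subbundle of $E$.

If $e \not\equiv \eps_\delta$, then $U'$ is empty, and hence so are $U$ and $\IQeo_\delta$. If $e \equiv \eps_\delta$, then $U'$ is irreducible, and $U$ is nonempty by Lemma \ref{fibers} (b). Let $X$ be an irreducible component of $U$. By Corollary \ref{free} (a) and Lemma \ref{fibers} (b), all fibers of $U \to U'$ are irreducible of dimension $\dim X - \dim U'$. It follows that $X$ dominates $U'$, and contains the whole fiber over each point of a dense open subset of $U'$. Thus any two components of $U$ share a nonempty open subset of $U$, and so coincide. Therefore $U$ and its closure $\IQeo_\delta$ are irreducible. \end{proof}

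\subsection{Proof of Theorem \ref{Even}}

We first check that the closures of $\IQeo_1$ and $\IQeo_2$ in $\IQe$ are disjoint. Given $[E \to V] \in \IQe$, choose $x \in C$ such that $E|_x \to V|_x$ is injective. Evaluation at $x$ is then a morphism from a neighborhood of $[E \to V]$ to $\OG(V)|_x$. The inverse image of the component containing $E|_x$ is a neighborhood of $[E \to V]$ which meets at most one of the $\IQeo_\delta$.

Now choose $e(V)$ so that Corollary \ref{free} (a) and Proposition \ref{induction} hold for $e \le e(V)$. For such $e$, the scheme $\bIQeo$ is a disjoint union of irreducible components, one for each $\delta$ with $e \equiv \eps_\delta \bmod 2$, and each is generically smooth of dimension $I(n, \ell, e)$. If $\ell$ is odd, then $\eps_1 \ne \eps_2$, so there is exactly one such $\delta$. This proves (b). If $\ell$ is even, then by Lemma \ref{parity} the scheme $\IQeo$ is empty for every $e \not\equiv w(V) \bmod 2$. This forces $\eps_1 = \eps_2 = w(V)$, and (a) follows. \qed

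\section{The odd rank case} \label{OddRank}

We pass to even rank by adding a line bundle, as in \cite[{\S}\:8]{CCH2}.

\begin{proof}[Proof of Theorem \ref{Odd}] Let $M = \det V \otimes L^{-n}$, and fix an isomorphism $M^2 \cong L$. The orthogonal direct sum $\tV := V \perp M$ has rank $2n+2 \ge 4$ and determinant $L^{n+1}$.

An isotropic subspace $\Lambda \subset \tV|_x$ of dimension $n+1$ cannot lie in $V|_x$. So it surjects onto $M|_x$, with kernel $\Lambda \cap V|_x$ of dimension $n$. Conversely, by (\ref{families}) and the computation in Lemma \ref{completion}, each $n$-dimensional isotropic subspace of $V|_x$ lies in exactly one $\Lambda$ from each component of $\OG(\tV)|_x$. Thus $\Lambda \mapsto \Lambda \cap V|_x$ is a bijective morphism $\OG(\tV)_1 \to \OG(V)$ of smooth complex varieties over $C$, and hence an isomorphism. Corresponding sections $\tE$ and $E$ satisfy $\tE / E \cong M$, so we obtain an isomorphism of schemes
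\[ \IQo_{e + \ell/2} (\tV)_1 \ \cong \ \IQeo . \]
By Proposition \ref{induction} and Corollary \ref{free} (a), for all $e \ll 0$ of one parity, $\IQeo$ is irreducible and generically smooth of dimension $I(n+1, \ell, e + \frac{\ell}{2})$. The same then holds for its closure. By Lemma \ref{parity}, this parity is $w(V)$. \end{proof}

\begin{thebibliography}{99}

\bibitem{CCH1} D.~Cheong, I.~Choe and G.~H.~Hitching. Irreducibility of Lagrangian Quot schemes over an algebraic curve. \emph{Math. Z.}, 300, 2022. arXiv:1804.00052.

\bibitem{CCH2} D.~Cheong, I.~Choe and G.~H.~Hitching. Isotropic Quot schemes of orthogonal bundles over a curve. \emph{Internat. J. Math.}, 32, 2021. arXiv:2006.09528.

\bibitem{CCH3} D.~Cheong, I.~Choe and G.~H.~Hitching. Counting maximal isotropic subbundles of orthogonal bundles over a curve. arXiv:2311.06496.

\bibitem{CH1} I.~Choe and G.~H.~Hitching. A stratification on the moduli spaces of symplectic and orthogonal bundles over a curve. \emph{Internat. J. Math.}, 25, 2014. arXiv:1204.0834.

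\bibitem{CH2} I.~Choe and G.~H.~Hitching. Low rank orthogonal bundles and quadric fibrations. arXiv:2203.06645.

\bibitem{GH} P.~Griffiths and J.~Harris. \emph{Principles of algebraic geometry}. Wiley, New York, 1978.

\bibitem{Ha} R.~Hartshorne. \emph{Algebraic geometry}. Graduate Texts in Mathematics 52. Springer, New York, 1977.

\bibitem{Ho} Y.~I.~Holla. Parabolic reductions of principal bundles. arXiv:math/0204219.

\bibitem{Ko} J.~Koll\'ar. \emph{Rational curves on algebraic varieties}. Springer, Berlin, 1996.

\bibitem{PP} B.~Pasquier and N.~Perrin. Elliptic curves on some homogeneous spaces. arXiv:1105.5320.

\bibitem{Pe} N.~Perrin. Courbes rationnelles sur les vari\'et\'es homog\`enes. \emph{Ann. Inst. Fourier}, 52:105--132, 2002. arXiv:math/0003199.

\bibitem{PR} M.~Popa and M.~Roth. Stable maps and Quot schemes. \emph{Invent. Math.}, 152:625--663, 2003.

\end{thebibliography}

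\end{document}
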